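\documentclass[prl,onecolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\nn}{\nonumber}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Chiral Logarithms and Second Order SU(3) Violation\\
in Light-Cone Distribution Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all moments of the twist-2 light-cone distribution functions of the
pion, kaon, and eta through second order in the quark masses, which is two loops
in chiral perturbation theory. Chiral logarithms, known to be absent from the
shape at first order, appear at this order. The double logarithms in $a_2^\pi$
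(at fixed $m_s$) and in $a_1^K$ are fixed by the parton distributions of the
pion. We obtain the leading correction to the Gell-Mann--Okubo-like relation of
Chen and Stewart. We also derive a sum rule for the odd moments of $\pi^+$,
$K^0$, and $K^+$ from which every subleading low energy constant cancels.
\end{abstract}

\maketitle

Hard exclusive amplitudes in QCD factorize into perturbative kernels and
universal light-cone distribution functions $\phi_M(x,\mu)$~\cite{bl}. The
simplest case is the photon to pion form factor, which at lowest order in
$\alpha_s$ and $1/Q$ is
\begin{equation}
 Q^2F_{\pi\gamma}(Q^2)=\frac{\sqrt2 f_\pi}{3}\int_0^1\!dx\,
 \frac{\phi_\pi(x,\mu)}{x}\,.
\end{equation}
The same functions enter charmless $B$ decays~\cite{bbns}, where comparing pion
and kaon modes requires their dependence on the quark masses $m_q$. Chen and
Stewart~\cite{CS} showed with chiral perturbation theory (ChPT) that the
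normalized $\phi_M$ contain no $m_q\ln m_q$ terms, and that through first order
in $m_q$
\begin{equation}\label{gmo0}
 \phi_\pi+3\phi_\eta=2\,(\phi_{K^+}+\phi_{K^-})\,.
\end{equation}
Lattice QCD now gives the first Gegenbauer moment of the kaon to 6\%,
$a_1^{K^+}=-0.052(3)$~\cite{LPC} (see also \cite{RQCD}). This moment is itself
of first order in $m_q$, so one expects the next order to change it by about
30\%.

Here we obtain that next order in full, for every moment and each meson. The
result is Eq.~(\ref{main}). It shows that the absence of logarithms is special
to first order. For example, with $\xi=2x-1$ and $F=f/\sqrt2$, the leading
non-analytic term in the second moment of the pion at fixed $m_s$ is
\begin{equation}\label{su2}
 \vev{\xi^2}_\pi=c+c'\,m_\pi^2
 -\vev{x^2}\bigg[\frac{m_\pi^2}{(4\pi F)^2}\ln\frac{m_\pi^2}{\mu_\chi^2}\bigg]^2
 +{\cal O}(m_\pi^4\ln m_\pi^2)\,,
\end{equation}
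where $c,c'$ are constants, $\mu_\chi$ is the ChPT scale, and $\vev{x^2}$ is a
moment of the valence {\em parton} distribution of the pion. The analogous
result for $a_1^K$ is Eq.~(\ref{kaon}), the correction to Eq.~(\ref{gmo0}) is
Eq.~(\ref{gmo}), and the new sum rule is Eqs.~(\ref{sumrule},\ref{number}).

ChPT for twist-2 operators was introduced in Refs.~\cite{AS,CJ}. One-loop
results exist for one- and two-pion distributions~\cite{KP,DMS} and for twist-3
distributions~\cite{CTW}, and the one-loop corrections of Ref.~\cite{CS} were
recently recovered in soft-collinear ChPT~\cite{FJP}. Higher loops have been
studied for the small-$x$ singularities of parton distributions~\cite{KP2}, but
to our knowledge not for $\phi_M$. Our operator basis extends the two-flavor
construction of Diehl, Manashov, and Sch\"afer~\cite{DMS}, from whom we also
take the step of separating off a total derivative of the axial current. The
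vanishing of tadpoles by $n^2=0$ is the argument of Refs.~\cite{AS,CS}.

We work in QCD without electromagnetism, with $N=3$ or $2$ light flavors, and
set $\chi=2B_0m_q={\rm diag}(\chi_u,\chi_d,\ldots)$. The mesons $P$ are labeled
by an orthonormal basis of traceless hermitian matrices $e_P$ that diagonalizes
the lowest order mass matrix,
\begin{equation}\label{eig}
 \{\chi,e_P\}=2m_P^2\,e_P+2\hat\chi_P\,,\qquad \hat\chi_P=\Tr[\chi e_P]/N\,.
\end{equation}
We write $L_P=\ln(m_P^2/\mu_\chi^2)$ and $\Lambda=4\pi f$, with $f\sim130\,$MeV
the decay constant in the chiral limit. The external meson $M$ has lowest order
mass $m_0$ and normalized flavor matrix $e_0$. It is either $q_i\bar q_j$ with
$i\ne j$, for which $e_0$ is the matrix unit $E_{ij}$ and the quark masses are
arbitrary positive numbers, or the $\eta$ in the isospin limit, probed by the
octet operator. With $\lambda=e_0^\dagger$, $n^2=0$, and $x$ the momentum
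fraction of the quark,
\begin{equation}
 O_k=\bar q\,n\!\!\!/\gamma_5\lambda\,
 \big[in\!\cdot\!(\overrightarrow D-\overleftarrow D)\big]^kq\,,\qquad
 \vev{0|O_k|M(p)}=-if_M(n\!\cdot\!p)^{k+1}\vev{\xi^k}_M\,,
\end{equation}
where $\vev{\xi^k}_M=\int_0^1dx\,\xi^k\phi_M$. We choose $n\cdot p=1$. Charge
conjugation $C$ takes $O_k[\lambda]$ to $(-1)^kO_k[\lambda^T]$. Let $c_k$ be the
moment in the chiral limit, which vanishes for odd $k$. Then exactly
\begin{equation}\label{ratio}
 \vev{\xi^k}_M-c_k=\frac{\vev{0|\hat O_k|M}}{\vev{0|O_0|M}}\,,\qquad
 \hat O_k=O_k-c_k(in\!\cdot\!\partial)^kO_0\,.
\end{equation}
Wavefunction renormalization cancels in this ratio, so only one-particle
irreducible graphs are needed.

The hadronic operators are built from $u=e^{i\pi/f}$ through
\begin{equation}
 \cA_\mu=\frac{u^\dagger\partial_\mu u-u\partial_\mu u^\dagger}{2i}\,,\quad
 \chi_\pm=\frac{u^\dagger\chi u^\dagger\pm u\chi u}{2}\,,\quad
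 \lambda_\pm=\frac{u\lambda_Ru^\dagger\pm u^\dagger\lambda_Lu}{2}\,,
\end{equation}
and the chiral covariant derivative $\nabla_\mu$. For $O_k$ the spurions are
$\lambda_R=-\lambda_L=\lambda$, so $\lambda_-=\lambda+{\cal O}(\pi^2)$ and
$\lambda_+=i[\pi,\lambda]/f+{\cal O}(\pi^3)$. The choice $\lambda_R=\lambda_L$
gives the vector twist-2 operator, with the same coefficients. Derivatives of
$\lambda_\pm$ and $\chi_\pm$ can be traded for factors of $\cA$. Terms with an
$\epsilon$ tensor do not contribute at our order, and in the others parity
requires an even total number of $\cA$, $\chi_-$, and $\lambda_-$.

At leading order (LO) every index is contracted with $n$. Let
$A_j=(in\cdot\nabla)^{j-1}in\cdot\cA=(in\cdot\partial)^j\pi/f+{\cal O}(\pi^3)$
for $j\ge1$, so that $O_0=-if^2\Tr[\lambda_-A_1]$. The subtraction in
Eq.~(\ref{ratio}) removes the only term with a single $A_j$, leaving
\begin{equation}\label{LO}
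 \hat O_k\to f^2\sum g_{ij}\Tr[\lambda_+A_iA_j]
 +if^2\sum\Big\{h_{ijl}\Tr[\lambda_-A_iA_jA_l]
 +\omega_{ijl}\Tr[\lambda_-A_j]\Tr[A_iA_l]\Big\}+{\cal O}(\pi^5)\,,
\end{equation}
with indices that add up to $k+1$. Define $g(y_1,y_2)=\sum g_{ij}y_1^iy_2^j$,
and likewise the polynomials $h$ and $\omega$. We abbreviate traces as
$[\lambda123]=\Tr[\lambda e_1e_2e_3]$. For an ordered triple of meson fields
with $y_l=n\cdot k_l$, Eq.~(\ref{LO}) gives the vertex $i\Psi/f$, where
\begin{equation}\label{Psi}
 \Psi=\psi(y_1,y_2,y_3)\,[\lambda123]+\omega(y_1,y_2,y_3)\,[\lambda2][13]\,,
 \qquad \psi=g(y_1,y_2)-g(y_2,y_3)+h(y_1,y_2,y_3)\,.
\end{equation}
By $C$, reversing the arguments multiplies $g$ by $(-1)^{k+1}$ and $\psi$ by
$(-1)^k$, while $\omega$ is unchanged and vanishes for odd $k$. These
polynomials parameterize the two- and three-meson distribution
functions~\cite{Pol,PT} in the chiral limit. For the vector operator
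$\lambda_+=\lambda+\ldots$, and its forward matrix element gives, for $k\geq1$,
\begin{equation}
 g(1,-1)=2^{k+1}\vev{x^k}\,,\qquad
 \vev{x^k}\equiv\int_0^1\!dx\,x^k\big[u-s-(-1)^k(\bar u-\bar s)\big](x)\,,
\end{equation}
with the parton distributions of the $\pi^+$ in the chiral limit. For the lowest
moments this implies
\begin{align}\label{low}
 k=1:&\quad g=\gamma_1\,y_1y_2\,,\quad h=0\,;\nn\\
 k=2:&\quad g=\gamma_2\,y_1y_2(y_1-y_2)\,,\quad h=h_2\,y_1y_2y_3\,;
 \qquad\gamma_k=-4\vev{x^k}\,.
\end{align}
In both cases $\omega=0$, since for $N\le3$ the Cayley--Hamilton theorem gives
$\Tr[\lambda_-A_1]\Tr[A_1^2]=2\Tr[\lambda_-A_1^3]$.

Every LO vertex of $\hat O_k$ has $n\cdot\partial$ on at least two fields. If
the external meson attaches directly to the operator, the loops do not depend on
$p$ and contain at least one momentum contracted with $n$, so they vanish
because $n^2=0$. This disposes of the tadpole, the double tadpole, and the
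tadpole with a self-energy insertion. Through two loops only the sunset graph
remains, in which $M$ turns into three mesons that the operator absorbs.

Its four-meson vertex $i\cT/f^2$ comes from the term
$\Tr([\pi,\partial_\mu\pi]^2+\chi\pi^4)/6f^2$ in the chiral
Lagrangian~\cite{GL}. Let $t_{ij}$ be the sum of the two traces of
$e_0,\ldots,e_3$ in which $e_i$ and $e_j$ are not adjacent, and let
$t_l=t_{0l}$. For example $t_2=t_{13}=[0123]+[0321]$. With incoming momenta
$q_j$,
\begin{equation}
 \cT=\sum_{l=1}^3\Big\{t_l\Big[\tfrac13\sum_{j=0}^3q_j^2-(q_0+q_l)^2\Big]
 +\tfrac13t^\chi_{0l}\Big\}\,,
\end{equation}
where $2t^\chi_{ij}$ is $t_{ij}$ with $\chi$ inserted in each of the four
positions. Eq.~(\ref{eig}) gives
$t_{ij}^\chi=(m_i^2+m_j^2)t_{ij}+\kappa_i+\kappa_j$, where
$\kappa_0=\hat\chi_0([123]+[321])$ and similarly for the other legs. The same
expression holds with the complementary pair of legs. Combining the two, on
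shell
\begin{equation}\label{T}
 \cT=2\kappa_i-2\sum_{j\ne i}t_{ij}\,q_i\!\cdot\!q_j
 \qquad\mbox{for any choice of }i\,.
\end{equation}
Off-shell terms are proportional to some $k_l^2-m_l^2$. They cancel a propagator
and leave a double tadpole, which vanishes as above. We may therefore use
$\cT=2\kappa_0+2\sum_lt_l\,p\cdot k_l$ inside the loops.

In $4-2\epsilon$ dimensions we take the Schwinger parameters to be $\tau/y_l$,
with $\sum y_l=1$. The Wick rotated product of the three propagators gives the
measure
\begin{equation}
 (4\pi)^{2\epsilon-4}\,[dy]\,Y^{-\epsilon}\,d\tau\,\tau^{2\epsilon-2}e^{-\tau\cD}\,,
 \qquad [dy]=dy_1dy_2\,,\quad Y=y_1y_2y_3\,,\quad
 \cD=\sum_{l=1}^3\frac{m_l^2}{y_l}-m_0^2\,.
\end{equation}
Here $\cD>0$, because $\sum m_l^2\ge m_0^2$ in every channel. For $q_i\bar q_j$
the loop mesons must carry both flavors, and for the $\eta$ they include an
$\eta$ or two kaons. The momenta $k_l$ are Gaussian, with mean $y_lp$ and
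covariance $-g^{\mu\nu}(y_l\delta_{lj}-y_ly_j)/2\tau$. Since $n^2=0$, the only
contraction is between $\Psi$ and $p\cdot k_l$, and
\begin{equation}
 2p\!\cdot\!k_l\,\Psi\to\Big(2y_lm_0^2-\frac{X_l}{\tau}\Big)\Psi(y)\,,\qquad
 X_l=y_l\Big(\frac{\partial}{\partial y_l}
 -\sum_jy_j\frac{\partial}{\partial y_j}\Big)\,.
\end{equation}
The vector field $X_l$ preserves the measure $[dy]/Y$ and satisfies
$X_lY=(1-3y_l)Y$ and $X_l\cD=y_l(\cD+m_0^2)-m_l^2/y_l$. For
${\rm Re}\,\epsilon>1$ we can integrate by parts without boundary terms, since
$\Psi$ vanishes at the corners of the triangle. This replaces $-X_l/\tau$ by
$(1-\epsilon)(1-3y_l)/\tau-X_l\cD$, and the $\tau$ integral then replaces
$(1-\epsilon)/\tau$ by $-\cD/2$. The sunset contribution to $\vev{\xi^k}_M$ is
thus
\begin{gather}
 \Sigma_M=-\frac{(4\pi\mu_\chi^2)^{2\epsilon}\,\Gamma(2\epsilon-1)}{\Lambda^4}
 \sum_{e_1,e_2,e_3}\int[dy]\,Y^{-\epsilon}\,\cD^{1-2\epsilon}\,\Psi\,\cT\,,
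 \label{sun}\\
 \cT=2\kappa_0+\sum_lt_l\,\nu_l\,,\qquad
 \nu_l=y_lm_0^2+\frac{m_l^2}{y_l}-\frac{1-y_l}{2}\,\cD\,.\nn
\end{gather}
Note that $\sum\nu_l=2m_0^2$, as momentum conservation requires. The kernel
multiplying $\Psi$ is the same for all $k$.

To expand in $\epsilon$, define
\begin{equation}
 H=\Psi\,\cT\,\cD\,,\qquad \ell=\ln\frac{\cD}{\mu_\chi^2\sum_l1/y_l}\,,\qquad
 W=\frac{1}{Y(\sum_l1/y_l)^2}\,,
\end{equation}
so that the integrand is $HW^\epsilon e^{-2\epsilon\ell}$. Near the corner
$y_1=1$ put $y_2=\sigma(1-\zeta)$ and $y_3=\sigma\zeta$. Then $\ell$ is smooth,
and $W$ is $\zeta(1-\zeta)$ times a smooth positive function. Because
$\Psi={\cal O}(\sigma)$, $[dy]H$ is $d\sigma\,d\zeta/[\zeta(1-\zeta)]^2$ times a
smooth function. The only singularities are therefore double poles on the three
edges, which do not meet in these coordinates. For $Z=H\ell^{\,r}$ with
$r=0,1,2,\ldots$ it follows that
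\begin{equation}\label{Pf}
 \sum_{e_1,e_2,e_3}\int[dy]\,W^\epsilon Z
 =\frac{\Res[Z]}{\epsilon}+\Pf[Z]+{\cal O}(\epsilon)\,.
\end{equation}
Here $\Res$ is the coefficient of the simple pole, integrated along the edges.
The finite part $\Pf$ is the integral of $Z$ over $W>\delta$, with the terms in
$1/\delta$ and $\ln\delta$ dropped as $\delta\to0$.

On each edge we call the soft meson 3, and set $y_3=y$, $y_1=(1-y)w$,
$y_2=(1-y)\bar w$, with $\bar w=1-w$. Then $[dy]=(1-y)\,dy\,dw$, and
Eq.~(\ref{T}) with $i=3$ gives, up to ${\cal O}(y)$,
\begin{gather}
 \cD=\frac{m_3^2}{y}+\Omega\,,\qquad
 \cT=-\frac\theta2\Big(\frac{m_3^2}{y}-\Omega\Big)
 +\frac{m_3^2}{2}\big[(1+\bar w)t_1+(1+w)t_2+t_3\big]+2\kappa_3\,,\label{edge}\\
 \Omega=m_1^2/w+m_2^2/\bar w-m_0^2\,,\qquad \theta=\bar w\,t_1+w\,t_2-t_3\,.\nn
\end{gather}
Also $\ell=L_3+y\,[\Omega/m_3^2-1/(w\bar w)]+{\cal O}(y^2)$. To first order in
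$y$ we write
\begin{equation}
 \psi(y_1,y_2,y)=g+y\psi_1\,,\quad \psi(y_1,y,y_2)=y\psi_2\,,\quad
 \omega(y,y_1,y_2)=y\omega_1\,,\quad \omega(y_1,y,y_2)=y\omega_2\,,
\end{equation}
where now $g=g(w,\bar w)$. After relabeling, the three edges combine into one
with vertex
\begin{equation}
 \tilde\Psi=(g+y\psi_1)\big([\lambda123]+(-1)^k[\lambda321]\big)
 +y\big(\psi_2[\lambda132]+2\omega_1[\lambda1][23]+\omega_2[\lambda3][12]\big)\,.
\end{equation}
Hence $\Res[H\ell]=\sum_P(R_PL_P+Q_P)$ and
$\Res[H\ell^2]=\sum_P(R_PL_P^2+2Q_PL_P)$, where, with $e_3=e_P$ and at $y=0$,
\begin{align}
 R_P&=\sum_{e_1,e_2}\int_0^1\!dw\,\Big\{m_P^4\big[(\bar w+\tfrac12)t_1
 +(w+\tfrac12)t_2-\tfrac12\theta\,\partial_y\big]
 +2m_P^2\kappa_3\Big\}\tilde\Psi\,,\nn\\
 Q_P&=-\frac{m_P^2}{2}\sum_{e_1,e_2}\int_0^1\!dw\,
 \Big(\Omega-\frac{m_P^2}{w\bar w}\Big)\theta\,\tilde\Psi\,.\label{RQ}
\end{align}

The masses $m_1$ and $m_2$ have canceled from $R_P$, so its flavor sums follow
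from $\sum_P(e_P)_{ij}(e_P)_{kl}=\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N$.
Let $a=[\lambda033]$, $a'=[0\lambda33]$, $b=[\lambda303]$, $d=[\lambda3][03]$,
$z=2d/N^2-2(a+b)/N$, and $z'=z+(a-a')/N$. The products, summed over $e_1$ and
$e_2$, are
\begin{equation}
 \begin{array}{c|ccc}
  & t_1 & t_2 & t_3\\ \hline
  {[\lambda123]} & Nb+d+z & Na+d+z & z\\
  {[\lambda132]} & z' & z' & 1+d+z'\\
  {[\lambda1][23]} & 2b & a+a' & a+a'\\
  {[\lambda3][12]} & \ 2(N-1/N)d\ & \ 2(N-1/N)d\ & -2d/N
 \end{array}
\end{equation}
and $\sum\kappa_3\tilde\Psi=(N-4/N)\,g\,\hat\chi_3([\lambda03]-[0\lambda3])$ for
odd $k$. For even $k$ the $\kappa_3$ term is absent because $\int dw\,g=0$. With
$G=\lambda e_0+(-1)^ke_0\lambda$ we obtain $R_P=\sum_ir_iS_P^i$, where
\begin{align}
 S_P^1&=m_P^4\Tr[Ge_P^2]\,, &
 r_1&=\textstyle\int dw\,\big\{[N(w+\frac12)-\frac4N]\,g
      -\frac N2w\,\psi_1+\bar w\,\omega_1\big\}\,,\nn\\
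 S_P^2&=m_P^2\,\hat\chi_P\Tr[Ge_P]\,, &
 r_2&=\textstyle2(N-\frac4N)\int dw\,g\,,\nn\\
 S_P^3&=m_P^4\Tr[\lambda e_Pe_0e_P]\,, &
 r_3&=\textstyle\int dw\,\bar w\,(2Ng-N\psi_1-2\omega_1)\,,\nn\\
 S_P^4&=m_P^4\,, &
 r_4&=\textstyle\frac12\int dw\,\psi_2\,,\nn\\
 S_P^5&=m_P^4\Tr[\lambda e_P]\Tr[e_0e_P]\,, &
 r_5&=\textstyle\int dw\,(\frac12\psi_2-\psi_1-N\omega_2)\,.\label{r}
\end{align}
Here and below, the terms $i=3,4,5$ are present only for even $k$.

Next-to-leading order (NLO) operators are needed at tree level and in tadpoles.
They contain either one $\chi_\pm$ or one pair of contracted indices. Those with
$\chi_\pm$ contribute only if they have a single $A_j$, again because $n^2=0$.
This leaves three classes.

(i) The operators $\Tr[\lambda_-(A_{k+1}\chi_++(-1)^k\chi_+A_{k+1})]$ and
$\Tr\chi_+\Tr[\lambda_-A_{k+1}]$ give the first order terms of Ref.~\cite{CS},
$\alpha_k\Tr[G\chi]+\beta_k\Tr\chi$, with $\beta_k=0$ for odd $k$. Tadpoles from
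$\lambda_-$ and $A_{k+1}$ rescale $\lambda$ and $e_0$ by the same factors as in
$O_0$, and cancel in Eq.~(\ref{ratio}). By Eq.~(\ref{eig}), the logarithm in the
tadpole from $\chi_+$ replaces $\chi$ by
$\chi-2\Lambda^{-2}\sum_Pm_P^2L_P(m_P^2e_P^2+\hat\chi_Pe_P)$.

(ii) The operators $\Tr[\lambda_+(A_{k+1}\chi_--(-1)^k\chi_-A_{k+1})]$ and, for
odd $k$, $\Tr\chi_-\Tr[\lambda_+A_{k+1}]$ start at three fields. The loop joins
$\lambda_+$ to $\chi_-\propto m_P^2e_P+\hat\chi_P$. The first term gives
$m_P^4L_P$ times an invariant tensor contracted with $\lambda,e_0,e_P,e_P$. The
second gives $S_P^2L_P$ for odd $k$ and zero for even $k$.

(iii) For a contracted pair we use $\nabla_\mu\cA_\nu=\nabla_\nu\cA_\mu$,
$[\nabla_\mu,\nabla_\nu]\propto[\cA_\mu,\cA_\nu]$, and the equation of motion
$\nabla^\mu\cA_\mu\propto\chi_--\Tr\chi_-/N$ to put the two indices on different
factors of $\cA$. There is then no tree graph. In a tadpole with loop momentum
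$k'$ the pair gives $k'^2$ or $p\cdot k'$, and the latter must combine with one
$n\cdot k'$. Both again give $m_P^4L_P$ times an invariant tensor.

Invariant tensors are products of traces, and those allowed by $C$ give
$S_P^{1,3,4,5}$. The tadpoles therefore sum to
$\Lambda^{-4}\sum_{P,i}z_i(\epsilon)S_P^i\,e^{-\epsilon L_P}$, with mass
independent $z_i$ that have at most double poles. These are the same five
structures that we found in $R_P$, which checks Eq.~(\ref{sun}). All remaining
second order terms are polynomials in $\chi$. They come from tree graphs of the
next order and from the Lagrangian counterterms in the denominator of
Eq.~(\ref{ratio}).

Up to such polynomials, Eqs.~(\ref{sun}), (\ref{Pf}), and (\ref{RQ}) give
\begin{equation}\label{F}
 \Lambda^4\Sigma_M=\sum_PR_P\Big[L_P^2-\Big(\frac1\epsilon+{\rm const}\Big)L_P\Big]
 +\cF_M\,,\qquad
 \cF_M\equiv2\sum_PQ_PL_P-\Pf[H\ell]\,.
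\end{equation}
Counterterms are local, so the terms $L_P/\epsilon$ must cancel between the one-
and two-loop graphs~\cite{W,BCE}. The double pole of $z_i$ is thus
$-r_i/\epsilon^2$, and the tadpoles remove half of the double logarithm. Through
second order in the quark masses we arrive at
\begin{equation}\label{main}
 \vev{\xi^k}_M=c_k+\alpha_k\Tr[G\chi]+\beta_k\Tr\chi
 +\frac1{\Lambda^4}\bigg\{\sum_{P,i}S_P^i\Big(\frac{r_i}{2}L_P^2+\rho_iL_P\Big)
 +\cF_M+\cP_M\bigg\}\,.
\end{equation}
The $r_i$ and $\cF_M$ are determined by the LO vertex (\ref{Psi}). The $\rho_i$
are renormalized NLO constants, independent of $M$ and of the masses. For even
$k$, $r_2=0$ and $\rho_2=-2\Lambda^2\alpha_k$. The counterterm $\cP_M$ is a
general flavor covariant quadratic polynomial in $\chi$ with the required $C$
parity. Since $\cF_M$ is homogeneous and linear in $\ln\mu_\chi^2$, it gives only
a single logarithm when all quark masses are scaled together.

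There is also a check on the finite part. For $m_3^2\ll\Omega$, the region
$y\sim m_3^2/\Omega$ has $H\simeq-\frac12\theta\tilde\Psi(m_3^4/y^2-\Omega^2)$,
and its integral against $\ln(m_3^2+y\Omega)$ contains
$-\theta\tilde\Psi\,\Omega\,m_3^2L_3$. In $\cF_M$ this cancels the corresponding
term of $2Q_3L_3$. The pion moments thus have no $m_s\,m_\pi^2L_\pi$ term, in
agreement with two-flavor ChPT~\cite{DMS}.

For the second moment, Eq.~(\ref{low}) gives
$\psi_1=-3g-\gamma_2\bar w^2+h_2w\bar w$ and
$\psi_2=\gamma_2(w^2+\bar w^2)+h_2w\bar w$, so
\begin{equation}
 2r_1=r_3=\frac{N(2\gamma_2-h_2)}{12}\,,\qquad r_4=\frac{4\gamma_2+h_2}{12}\,,
 \qquad r_5=\frac{8\gamma_2-h_2}{12}\,.
\end{equation}
With a common meson mass $m$, $\sum_PS_P^i=m^4(2N-2/N,\,0,\,-1/N,\,N^2-1,\,1)$.
The three-meson constant $h_2$ then cancels, $\sum_PR_P=N^2\gamma_2m^4/2$, and
the double logarithm in $\vev{\xi^2}$ is $-N^2\vev{x^2}m^4L^2/\Lambda^4$. Taking
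$N=2$ proves Eq.~(\ref{su2}), which involves no expansion in $m_s$.

From here on $N=3$. In the isospin limit, for weights $w_P$ that depend only on
the mass,
\begin{equation}
 \sum_Pw_Pe_P^2={\rm diag}(n_u,n_u,n_s)\,,\qquad
 \sum_Pw_P\hat\chi_Pe_P=\frac{w_\eta}{3}\Big(\chi-\frac{\Tr\chi}{3}\Big)\,,
\end{equation}
with $n_u=\frac32w_\pi+w_K+\frac16w_\eta$ and $n_s=2w_K+\frac23w_\eta$. For $k=1$
we have $\psi_1=-\gamma_1\bar w(1+2w)$, so $r_1=7\gamma_1/9$ and
$r_2=5\gamma_1/9$. The double logarithms in
$\vev{\xi}_{K^+}=\frac35a_1^{K^+}$ are then
\begin{equation}\label{kaon}
 \vev{\xi}_{K^+}\Big|_{L^2}=-\frac{\vev{x}}{\Lambda^4}\Big[
 \frac79\big(2m_K^4L_K^2+m_\eta^4L_\eta^2-3m_\pi^4L_\pi^2\big)
 +\frac{20}{27}(m_K^2-m_\pi^2)\,m_\eta^2L_\eta^2\Big]\,.
\end{equation}

To correct Eq.~(\ref{gmo0}), take $k$ even and let
$\Delta X=X_\pi+3X_\eta-4X_K$. This combination removes $S^4_P$ and every term
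$\Tr[GZ]$ with $Z$ an isospin invariant matrix. The Cayley--Hamilton relation
$2S_P^1+2S_P^3=S_P^4+2S_P^5$ then shows that $S^3$ and $S^5$ contribute equally,
and $\sum_Pw_PS_P^5=w_Mm_M^4$. Only the ${\bf 27}$ in $\cP_M$ survives, and it is
proportional to $\Delta m^4=\frac43(m_K^2-m_\pi^2)^2$. Thus
\begin{equation}\label{gmo}
 \vev{\xi^k}_\pi+3\vev{\xi^k}_\eta-4\vev{\xi^k}_K
 =\frac1{\Lambda^4}\,\Delta\Big\{m^4\Big(\frac{r_3+r_5}{2}L^2
 +\rho\,L+\rho'\Big)+\cF\Big\}\,.
\end{equation}
Only two subleading constants, $\rho=\rho_3+\rho_5$ and $\rho'$, enter for each
moment. For $k=2$, $r_3+r_5=-(14\vev{x^2}+h_2)/3$.

The odd moments obey a relation with no subleading constants at all. Let the
three quark masses be different. For odd $k$, $C$ allows only $\Tr[G\chi^2]$ and
$\Tr[G\chi]\Tr\chi$ in $\cP_M$. Every term in Eq.~(\ref{main}) except $\cF_M$ is
then of the form $\Tr[GZ]$, with $Z$ independent of $M$. For $q_i\bar q_j$ we
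have $G=E_{jj}-E_{ii}$, which sums to zero over $u\bar d$, $d\bar s$, and
$s\bar u$. Through second order, therefore,
\begin{equation}\label{sumrule}
 \cC_k\equiv\vev{\xi^k}_{\pi^+}+\vev{\xi^k}_{K^0}-\vev{\xi^k}_{K^+}
 =\frac{\cF_{\pi^+}+\cF_{K^0}-\cF_{K^+}}{\Lambda^4}\qquad(k\ {\rm odd})\,.
\end{equation}
The flavor structure is that of the Coleman--Glashow and Sirlin
relations~\cite{CG}. By Eq.~(\ref{F}) the right side equals the same combination
of the unrenormalized $\Sigma_M$, which is finite and independent of $\mu_\chi$.
For $k=1$ it depends only on $f$, the meson masses, and the momentum fraction
$\vev{x}$.

Near the SU(3) symmetric line $\cC_1$ can be found in closed form. Write
$\chi_i=\bar m^2+\delta\chi_i$ with $\sum\delta\chi_i=0$, and
$\delta_j=m_j^2-\bar m^2$. Since $\cC_1$ is totally antisymmetric in the quark
masses, its expansion starts with
$V=(\chi_u-\chi_d)(\chi_u-\chi_s)(\chi_d-\chi_s)$. The flavor sums follow from
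\begin{equation}
 \sum_P\delta_P^{\,r}(e_P)_{ij}(e_P)_{kl}=\delta_{il}\delta_{jk}
 \Big(\frac{\delta\chi_i+\delta\chi_j}{2}\Big)^r
 -\frac{\delta_{ij}\delta_{kl}}{3}\sum_{s=0}^r\delta\chi_i^s\,\delta\chi_k^{r-s}
 +\ldots\,,
\end{equation}
where the omitted terms contain $\Tr\,\delta\chi^2$ or $\Tr\,\delta\chi^3$ and
cannot produce $V$. Take half the sum over $\pi^+,K^0,K^-$ minus half the sum
over their antiparticles. In this combination
$\sum_{e_1,e_2,e_3}[\lambda123]\,t_l\,(\sum_{j=0}^3v_j\delta_j)^3$ equals
$V\Phi_l(v)/48$, with
\begin{align}
 \Phi_1&=10v_0^2(v_3-v_1)+v_0(6v_1^2-6v_3^2+32v_1v_2+40v_2v_3)\nn\\
 &\quad+v_1^2(5v_3-v_2)+v_2^2(v_1-7v_3)+13v_3^2(v_1+v_2)\,,\nn\\
 \Phi_2&=(v_1-v_3)\big[35v_0^2-v_0(21v_1+40v_2+21v_3)
 +v_2(v_2-v_1-v_3)-16v_1v_3\big]\,,
\end{align}
and $\Phi_3=-\Phi_1|_{v_1\leftrightarrow v_3}$. The cubic term of
$\Gamma(2\epsilon-1)\nu_l\cD^{1-2\epsilon}$ is
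$\Gamma(1+2\epsilon)\cD^{-2\epsilon}[\delta\nu_l(\delta\cD)^2/2\cD
-(1+2\epsilon)\nu_l(\delta\cD)^3/6\cD^2]$. With $\psi=\gamma_1y_2(y_1-y_3)$,
Eq.~(\ref{sun}) gives $\cC_1=\vev{x}V(I_1+I_2)/(72\,\bar m^2\Lambda^4)$, where
\begin{align}
 I_1&=\int[dy]\,y_2(y_1-y_3)\sum_l\Big[
 \frac{y_l\partial_{v_0}+v_l\partial_{v_l}+y_l-1}{\cD}
 -\frac{y_l+v_l}{\cD^2}\Big]\Phi_l\,,\nn\\
 I_2&=-2\,\Res\Big[y_2(y_1-y_3)\sum_l\frac{\nu_l\Phi_l}{\cD^2}\Big]
 =2\int_0^1\!dw\,\bar w\,(18+15w-27w^2)=\frac{37}{2}\,.
\end{align}
In these integrals $v_0=-1$, $v_l=1/y_l$, no flavor sum remains, and all masses
are set to 1, so that $\cD=\Pi/Y$ with $\Pi=\prod_l(1-y_l)$. The term $I_2$ comes
from the explicit $2\epsilon$ multiplying the edge poles. The edge poles cancel
in $I_1$, as the finiteness of $\cC_1$ requires. Symmetrizing in the $y_l$,
\begin{equation}
 I_1=\frac13\int[dy]\Big[88\Pi+376Y-62+\frac{488Y(Y-2)}{\Pi}
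 +\frac{8Y(25Y^2-136Y+47)}{\Pi^2}\Big]\,.
\end{equation}
We need $\int[dy]\{1,Y,\Pi\}=\{\frac12,\frac1{120},\frac7{60}\}$ and
$J_{rs}=\int[dy]\,Y^r/\Pi^s$. The latter become elementary on using
$2/\Pi=\sum_{i<j}[(1-y_i)(1-y_j)]^{-1}$:
\begin{gather}
 J_{11}=\frac52-\frac{\pi^2}{4}\,,\qquad J_{21}=\frac{\pi^2}{4}-\frac{37}{15}\,,
 \qquad J_{12}=\frac34-\frac{\pi^2}{16}\,,\nn\\
 J_{22}=\frac{15\pi^2}{16}-\frac{37}{4}\,,\qquad
 J_{32}=\frac{3331}{120}-\frac{45\pi^2}{16}\,.
\end{gather}
Hence $I_1=36709/9-1240\pi^2/3$, and the two-loop value of the sum rule is
\begin{equation}\label{number}
 \cC_1=\frac{73751-7440\pi^2}{1296}\;\vev{x}\;
 \frac{(\chi_u-\chi_d)(\chi_u-\chi_s)(\chi_d-\chi_s)}{\bar m^2\,(4\pi f)^4}
 \Big[1+{\cal O}\Big(\frac{\delta\chi^2}{\bar m^4}\Big)\Big]\,.
\end{equation}
The numerical coefficient is $0.248$.

The most direct use of these results is in lattice extrapolations. To indicate
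their size, take $\mu_\chi=1\,$GeV, $f=130\,$MeV, and the illustrative values
$\vev{x}=0.2$ and $\vev{x^2}=0.1$. Eq.~(\ref{kaon}) then contributes about
$-0.016$ to $a_1^{K^+}$, five times the lattice error. Eq.~(\ref{su2})
contributes about $-0.015$ to $a_2^\pi=\frac7{12}(5\vev{\xi^2}_\pi-1)$ at
$m_\pi=420\,$MeV, the largest mass used in Ref.~\cite{RQCD}. These estimates
depend on $\mu_\chi$. A complete prediction requires fitting $\rho_i$ and $\cP_M$
and a numerical evaluation of the two-dimensional integral in $\cF_M$, which we
have not done. The formulas hold moment by moment, and so for every Gegenbauer
coefficient, but we do not claim that the expansion is uniform near $x=0,1$. The
constant $h_2$ is accessible in principle in $\gamma^*\gamma\to3\pi^0$~\cite{PT},
since $g$ cancels from Eq.~(\ref{Psi}) for three identical mesons. Finally, a
simulation with three unequal quark masses could test Eq.~(\ref{sumrule}) for
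$k=1$ with no new parameter.

\end{document}
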